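# Sharp Snapshot Counts for the Dynamic Mode Decomposition at Irregular Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic mode decomposition (DMD) extracts eigenvalues and modes from snapshots of a dynamical system. Hirsh, Harris, Kutz and Brunton proved that $r+1$ equally spaced snapshots determine $r$ distinct modes, and left open uniqueness at other times. In this work, we find the number of snapshots needed. At almost every choice of times, $2r+1$ snapshots determine every linear system of rank at most $r$, with no assumption on its spectrum and no aliasing. The count $2r$ fails at almost every choice of times, even for real systems when $r\ge3$. For complex systems, no choice of times improves on $2r+1$ when $r+1$ is prime, and none saves more than $O(r^{0.525})$ snapshots in general. If only almost every system must be recovered, up to aliasing, then any $r+2$ times suffice, while $r+1$ suffice only if they are equally spaced. For the affine model behind centered DMD, the same counts hold with $r+1$ in place of $r$.

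## 1. Introduction

Measurements of a dynamical system are often taken at irregular times. Optimized DMD [1] fits modes and exponents to such data directly. The fitted quantities are meaningful only if the snapshots determine them.

For equally spaced data, this question is well understood. Extending Chen, Tu and Rowley [2], Hirsh et al. [3, Section 4] proved that $r+1$ snapshots determine $r$ distinct nonzero eigenvalues and their modes. They also proved that $r+2$ snapshots suffice for the affine model, which is equivalent to centering. Their closing discussion asks whether the modes remain unique for non-sequential times.

Most related work keeps the uniform grid. This includes the analysis of mean subtraction in [4] and the identifiability theorems for linear differential equations in [5, 6]. Petrica and Popescu [7, Section 5] add one incommensurate time to the grid. They recover an $r\times r$ generator from $r+2$ snapshots, provided that the first $r$ grid snapshots are independent. The best bound we know that covers *every* system follows from Sontag's theorem [8] that $2k+1$ generic experiments identify $k$ analytic parameters. Each coordinate of a real rank-$r$ trajectory has $2r$ parameters, so this gives $4r+1$ snapshots.

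In this work, we lower that count to $2r+1$ and show that the new count is exact for almost every set of times. We then ask whether specially designed times can do better. Table 1 summarizes the results.

| Systems recovered | Sampling times | Linear model | Affine model | Source |
|---|---|---|---|---|
| Distinct eigenvalues, up to aliasing | Equally spaced | $r+1$ | $r+2$ | [3] |
| Almost all, up to aliasing | Any other set | $r+2$ | $r+3$ | Theorem 3.7 |
| All | Almost every set | $2r+1$ | $2r+3$ | Theorem 3.6 |
| All | Best possible set | $2r+1$ if $r+1$ is prime | $2r+3$ if $r+2$ is prime | Theorem 4.6 |

*Table 1. Snapshots needed at rank $r$. Every count is sufficient for real and complex systems. The last three rows are necessary for complex systems, and the third is necessary for real systems when $r\ge3$.*

Section 2 sets up the linear and affine models. Section 3 proves the uniqueness theorems. Section 4 compares designed times with random times, and Section 5 gives examples. Section 6 states what remains open, including the last row of Table 1 at the other ranks.

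## 2. Background

| Notation | Meaning |
|---|---|
| $\mathbb F$ | $\mathbb R$ or $\mathbb C$ |
| $S=\{t_1<\dots<t_m\}$ | real sampling times |
| $X$ | matrix with columns $x(t_1),\dots,x(t_m)$ |
| $\gamma(\omega)$ | the vector $(e^{\omega t_1},\dots,e^{\omega t_m})$ |
| $r$ | rank of the trajectory |
| $R$ | $r$ for the linear model, $r+1$ for the affine model |

### 2.1. DMD at Arbitrary Times

A *linear trajectory* is a solution $x:\mathbb R\to\mathbb F^n$ of $\dot x=Lx$. Its *rank* is the dimension of its span. The trajectory determines $L$ on that span, and so determines the DMD exponents and modes, which are the eigenvalues and eigenvectors of $L$ there. In the diagonalizable case,
$$x(t)=\sum_{i=1}^r v_ie^{\omega_it}.$$
Sampling with a fixed step $h$ gives the usual model $x_{j+1}=Ax_j$ with $A=e^{hL}$. Shifting time changes nothing essential, so we take $t_1=0$ when convenient.

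A *signal space* is a finite-dimensional complex space of functions closed under $D=d/dt$. It is the kernel of $q(D)$ for a polynomial $q$, whose roots are its *exponents*. Its elements are *exponential polynomials*. The *order* of such a function is the dimension of the smallest signal space containing it. An *exponential sum* is a function $\sum c_ie^{\omega_it}$ with distinct $\omega_i\in\mathbb C$.

A function $x$ is a linear trajectory exactly when its coordinates span a signal space $E(x)$. The dimension of $E(x)$ is the rank, and the restriction of $E(x)$ to $S$ is the row space of $X$.

We use one standard fact [9, §3.8]. Suppose that a holomorphic map from an analytic set to $\mathbb C^k$ has rank less than $k$ on every submanifold of that set. Then its image lies in a countable union of complex submanifolds of positive codimension. We call such sets *thin*. A thin set is null in $\mathbb C^k$. It also meets $\mathbb R^k$, and every image of $\mathbb R^k$ under an invertible complex linear map, in a null set.

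### 2.2. Centering Data

Centering corresponds to adding an affine term to the model [3]. An *affine trajectory* solves $\dot x=Lx+b$, and its rank is the dimension of its affine hull. Its *lift* $(1,x)$ is a linear trajectory of rank one larger. The row space of the lifted snapshots is spanned by the centered data and the constant vector. We treat both models together, using the lift and $R=r+1$ in the affine case.

## 3. Uniqueness of Modes

### 3.1. Uniqueness for Every System

We begin with three lemmas on zeros. The first is classical [10, Part V, Problem 75].

**Lemma 3.1.** *A nonzero exponential polynomial of order $k$ with real exponents has at most $k-1$ real zeros.*

The second uses a dimension count of the kind introduced by Sontag [8].

**Lemma 3.2.** *If $m\ge2k-1$, then for almost every $S\in\mathbb R^m$, no nonzero exponential polynomial of order at most $k$ vanishes on $S$.*

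*Proof.* Such a function solves $q(D)f=0$ for a monic $q$ of degree $k$. Multiplying $f$ by an exponential preserves its zeros, so we may assume that the roots of $q$ sum to zero. Up to scale, $f$ is then specified by the other $k-1$ coefficients of $q$ and by its initial data in $\mathbb P^{k-1}$. These parameters $\theta$ form a complex manifold of dimension $2k-2$.

The set of pairs $(\theta,t)$ with $t\in\mathbb C^m$ and $f_\theta(t_j)=0$ for all $j$ is analytic. Its fibers over $\theta$ are discrete, so its dimension is at most $2k-2<m$. Its projection to $\mathbb C^m$ is therefore thin. ∎

**Lemma 3.3.** *Let $m=2R$, and let the gaps $t_2-t_1,\dots,t_m-t_1$ be linearly independent over $\mathbb Q$. Then some real-valued exponential sum with exactly $R+1$ terms, of which $R-1$ have real exponents, vanishes on $S$.*

*Proof.* Choose $G(t)=\sum_{i=1}^{R-1}b_ie^{\alpha_it}$ with distinct real $\alpha_i$ and nonzero real $b_i$, so small that $|G(t_j)|<1$ for all $j$. For signs $\sigma_j=\pm1$, put $\psi_j=\sigma_j\arccos(-G(t_j))$. Consider the equations
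$$\sum_{i=1}^{R-1}b_ie^{\alpha_it_j}+\cos(\psi_j+\theta t_j+\phi)=0,\qquad j=1,\dots,2R,\tag{3.1}$$
in the $2R$ real unknowns $b_i,\alpha_i,\theta,\phi$. They hold at the chosen $b_i,\alpha_i$ and $\theta=\phi=0$.

Put $\rho_j=(1-G(t_j)^2)^{1/2}>0$. The columns of the Jacobian at this solution are
$$(e^{\alpha_it_j})_j,\qquad(b_it_je^{\alpha_it_j})_j,\qquad(-\sigma_j\rho_jt_j)_j,\qquad(-\sigma_j\rho_j)_j.$$
Expanding along the last two columns gives the determinant
$$\sum_{j<l}\pm\,\sigma_j\sigma_l\,\rho_j\rho_l\,(t_l-t_j)\,M_{jl}.$$
Each complementary minor $M_{jl}$ is independent of $\sigma$, and is nonzero by Lemma 3.1. The products $\sigma_j\sigma_l$ are linearly independent functions of $\sigma$. Hence the determinant is nonzero for some choice of signs.

By the implicit function theorem, (3.1) remains solvable, with a nearby solution, when the phases $\psi_j$ are perturbed slightly. By Kronecker's theorem, we may take the perturbed phases to be $\Theta t_j+\Phi$ modulo $2\pi$, with $\Theta$ large. Then
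$$\sum_ib_ie^{\alpha_it}+\cos\big((\Theta+\theta)t+\Phi+\phi\big)$$
is the required sum. ∎

We now define well-posedness as a property of the times alone.

**Definition 3.4.** The set $S$ is **well-posed for rank $r$** over $\mathbb F$ if, for every $n$, any two trajectories in $\mathbb F^n$ of rank at most $r$ that agree on $S$ are equal. The definition applies separately to the linear and affine models.

**Lemma 3.5.**

1. *If no nonzero exponential polynomial of order at most $R+1$ vanishes on $S$, then $S$ is well-posed for rank $r$ over $\mathbb R$ and $\mathbb C$.*
2. *If a nonzero exponential sum $f$ with at most $R+1$ terms vanishes on $S$, then two complex trajectories of rank $r$ with different spectra agree on $S$. They can be chosen real if $f$ is real-valued and has exactly $R+1$ terms, at least $R-r+2$ of them with real exponents.*

*Proof.* For part 1, let $x$ and $y$ agree on $S$, after lifting in the affine case. Put $E=E(x)$ and $E'=E(y)$. These spaces have dimension at most $R$ and the same restriction to $S$.

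Suppose that $E'\not\subset E$. Then $D$ has an eigenvector on $(E+E')/E$, represented by some $h\in E'\setminus E$. Thus $E+\mathbb Ch$ is a signal space of dimension at most $R+1$. Some $f\in E$ agrees with $h$ on $S$. The function $h-f$ is nonzero, has order at most $R+1$, and vanishes on $S$, which is a contradiction.

Therefore $E'\subset E$. The coordinates of $x-y$ lie in $E$ and vanish on $S$, so they are zero.

For part 2, write $f=\sum_{i=0}^Rc_ie^{\omega_it}$ with distinct exponents, adding zero coefficients if necessary. Since $f$ has a zero, we may assume that $c_0,c_1\ne0$. Let $E$ be spanned by these exponentials with $e^{\omega_0t}$ omitted, and $E'$ by those with $e^{\omega_1t}$ omitted. Then
$$E\oplus\mathbb Cf=E'\oplus\mathbb Cf.$$
For a basis $f_1,\dots,f_R$ of $E$, there are unique $\kappa_i$ such that the functions $f_i+\kappa_if$ form a basis of $E'$. In the linear model, take
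$$x=(f_1,\dots,f_r),\qquad y=(f_1+\kappa_1f,\dots,f_r+\kappa_rf).$$
In the affine model, first multiply $f$ by $e^{-\omega_2t}$ to make $\omega_2=0$, and choose $f_R=1$. Then $\kappa_R=0$, and the same formulas give affine trajectories. In both cases $x=y$ on $S$ and the spectra differ.

Under the final hypothesis, choose $\omega_0,\omega_1$ real, and also $\omega_2$ in the affine case. Then $E$ and $E'$ are closed under conjugation. A real basis of $E$ gives real $\kappa_i$. ∎

The main uniqueness theorem follows.

**Theorem 3.6 (Uniqueness of DMD at Irregular Times).** *Let $r\ge1$, and let $R=r$ for the linear model or $R=r+1$ for the affine model.*

1. *If $m\ge2R+1$, almost every $S$ is well-posed for rank $r$ over $\mathbb R$ and $\mathbb C$.*
2. *If $m\le2R$, no $S$ with rationally independent gaps is well-posed for rank $r$ over $\mathbb C$. For $r\ge3$, the same holds over $\mathbb R$.*

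*Proof.* Part 1 follows from Lemma 3.2 with $k=R+1$ and from Lemma 3.5. For part 2, add times until $m=2R$, keeping the gaps independent. Apply Lemmas 3.3 and 3.5. The condition $R-1\ge R-r+2$ for real trajectories is exactly $r\ge3$. ∎

In part 1, a single set of times works for all systems at once. Jordan blocks and arbitrarily high frequencies are allowed, as is a competing trajectory of lower rank. Some restriction on $r$ is needed in the real part of statement 2, since two snapshots determine a real linear trajectory of rank one.

### 3.2. Uniqueness for Every Set of Times

We next fix the times and allow a null set of exceptional systems. Take $t_1=0$, and call $\omega$ and $\omega'$ *aliases* if $\gamma(\omega)=\gamma(\omega')$. Distinct aliases exist only when $S\subset h\mathbb Z$ for some $h>0$. The proof below adapts the classical trisecant lemma to the curve $\gamma$.

**Theorem 3.7 (Generic Uniqueness at Arbitrary Times).** *Fix any $S$. For almost every $(\omega_1,\dots,\omega_r)\in\mathbb C^r$, and for almost every spectrum of a real system, the following holds. Let*
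$$x(t)=c+\sum_{i=1}^rv_ie^{\omega_it},$$
*where the $v_i$ are linearly independent and $c=0$ in the linear model.*

1. *If $m\ge R+2$, every complex trajectory of rank at most $r$ that agrees with $x$ on $S$ is obtained by replacing the $\omega_i$ with aliases.*
2. *If $m=R+1$, the same conclusion holds if and only if $S$ is equally spaced.*

*Proof.* We work with $R$ exponents, one of which is $0$ in the affine case. The exceptional set constructed below is thin and invariant under a common shift of all exponents. By Fubini's theorem, we may therefore fix one exponent at $0$ afterwards.

Let $H$ be the span of $\gamma(\omega_1),\dots,\gamma(\omega_R)$. By Lemma 3.1, outside a proper analytic set, all maximal minors of these vectors are nonzero and $\gamma'(\omega_i)\notin H$ for every $i$. We discard that set. The row space of the snapshots, lifted if necessary, is $H$. Call $\beta$ *spurious* if $\gamma(\beta)\in H$ but $\beta$ is not an alias of any $\omega_i$. In that case
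$$\gamma(\beta)=\sum_ic_i\gamma(\omega_i)\tag{3.2}$$
has at least two nonzero coefficients, since every vector in it has first entry $1$.

Suppose that there is no spurious exponent, and let $y$ be a competing trajectory. Then $E(y)$ restricts isomorphically onto $H$. Each exponent $\beta$ of $E(y)$ is an alias of some $\omega_i$. It is simple, because $\gamma'(\beta)=\gamma'(\omega_i)\notin H$. Thus $E(y)$ has exactly one alias of each $\omega_i$. Independence of the $\gamma(\omega_i)$ then forces the modes to agree.

Conversely, suppose that $\beta$ is spurious. Choose $i$ with $c_i\ne0$, avoiding the fixed exponent $0$ in the affine case. In $x$, replace $e^{\omega_it}$ by
$$\Big(e^{\beta t}-\sum_{l\ne i}c_le^{\omega_lt}\Big)\Big/c_i.$$
This gives a competing trajectory with exponent $\beta$. It remains to decide when spurious exponents exist.

**Case 1: $m\ge R+2$.** The pairs $(\omega,\beta)$ with $\beta$ spurious form a locally closed analytic set. If its projection to $\mathbb C^R$ is not thin, then (3.2) holds on an open set, with $\beta$ and the $c_i$ holomorphic in $\omega$. After shrinking and relabeling, $c_1c_2\ne0$ there. Differentiation gives
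$$c_i\gamma'(\omega_i)\equiv\frac{\partial\beta}{\partial\omega_i}\,\gamma'(\beta)\pmod H,\qquad i=1,2.$$
Hence $\gamma(\omega_1),\dots,\gamma(\omega_R),\gamma'(\omega_1),\gamma'(\omega_2)$ are dependent on an open set, and so for all $\omega$. At distinct real $\omega_i$, this contradicts Lemma 3.1.

**Case 2: $m=R+1$.** Now $H$ is a hyperplane. Thus $\gamma(\beta)\in H$ exactly when $B(\beta)=\sum_jb_je^{\beta t_j}=0$, where every $b_j$ is nonzero. The $\omega_i$ are simple zeros of $B$.

If $S$ lies in no lattice $h\mathbb Z$, there are no distinct aliases. By Hadamard's factorization theorem, $B$ has infinitely many zeros, so some are spurious.

Otherwise, choose $h$ maximal with $S\subset h\mathbb Z$. Then $B$ is a polynomial in $e^{h\beta}$ of degree $t_m/h$, with nonzero constant term and $R$ simple roots $e^{h\omega_i}$. It has no further root exactly when $t_m/h=R$. This says that $S$ is equally spaced. ∎

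## 4. Comparison of Designed Times to Random Times

Theorem 3.7 shows that special times can save snapshots for generic systems. We now ask whether they can improve on $2R+1$ for all systems. By Lemma 3.5, a lower bound follows if we can find a short exponential sum vanishing on any prescribed set. Throughout this section, $\mathbb F=\mathbb C$ and $t_1=0$.

### 4.1. Lifting the Times to a Lattice

Let $\tau=(\tau_1,\dots,\tau_d)$ be a basis of the additive group generated by $S$. Write $t_j=a_j\cdot\tau$ with $a_j\in\mathbb Z^d$. For $\xi\in\mathbb C^d$, put
$$\Gamma(\xi)=(e^{a_j\cdot\xi})_{j=1}^m.$$
This is a vector of Laurent monomials in $\exp\xi\in(\mathbb C^\times)^d$, and $\Gamma(\omega\tau)=\gamma(\omega)$. We will find dependent vectors $\Gamma(\xi)$ with $\xi$ unrestricted, and then return to the line $\mathbb C\tau$ using the following result.

**Theorem 4.1 (Gallinaro [11], main theorem).** *Let $\mathcal L\subset\mathbb C^N$ be a linear subspace contained in no proper rational subspace, and let $W\subset(\mathbb C^\times)^N$ be an irreducible algebraic variety. Suppose that, for every rational subspace $Q$, the images of $\mathcal L$ in $\mathbb C^N/Q$ and of $W$ in $(\mathbb C^\times)^N/\exp Q$ have dimensions summing to at least $N-\dim Q$. Then $\exp(\mathcal L)\cap W\ne\emptyset$.*

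We need the following consequence. The reductions in its proof are also used in [11, Section 3].

**Lemma 4.2.** *Let $Y\subset((\mathbb C^\times)^d)^N$ be constructible. Suppose that the image of $\exp^{-1}(Y)$ in $(\mathbb C^d/\mathbb C\tau)^N$ has positive measure. Then $Y$ contains a point $(\exp(\omega_1\tau),\dots,\exp(\omega_N\tau))$.*

*Proof.* Write $Y$ as a finite union of smooth sets $Y_0\cap\{\Delta\ne0\}$, with $Y_0$ closed and irreducible and $\Delta$ a Laurent polynomial. One of them has an image of positive measure. By Sard's theorem, it has a point whose tangent space, in logarithmic coordinates, spans $\mathbb C^{dN}$ together with $(\mathbb C\tau)^N$.

Put
$$W=\{(z,\Delta(z)):z\in Y_0,\ \Delta(z)\ne0\},\qquad\mathcal L=(\mathbb C\tau)^N\times\mathbb C.$$
Then $W$ is closed and irreducible in $(\mathbb C^\times)^{dN+1}$. A tangent space of $W$ spans $\mathbb C^{dN+1}$ together with $\mathcal L$. This remains true in every quotient, which gives the dimension inequalities of Theorem 4.1. Finally, $\mathcal L$ lies in no proper rational subspace, because the entries of $\tau$ are rationally independent. ∎

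### 4.2. Times without Commensurate Triples

Call three times *commensurate* if the ratio of their gaps is rational. Equivalently, the corresponding points $a_j$ are collinear.

**Proposition 4.3.** *If $m\le2R$ and no three times are commensurate, then a nonzero exponential sum with at most $R+1$ terms vanishes on $S$.*

*Proof.* Add times until $m=2R$, preserving the hypothesis. For $R=1$, use $1-e^{2\pi\mathrm it/t_2}$. Assume that $R\ge2$.

Start with $\mathcal A_R=\{a_1,\dots,a_m\}$, and repeatedly remove the two endpoints of an edge of the convex hull. This gives sets $\mathcal A_R\supset\dots\supset\mathcal A_0=\emptyset$. No three points are collinear. Hence there is a real affine function $u_k$ that vanishes on $\mathcal A_k\setminus\mathcal A_{k-1}$, is negative on $\mathcal A_{k-1}$, and is nonzero on $\mathcal A_R\setminus\mathcal A_k$.

Starting from $F_0=1$, we construct functions
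$$F_k(a)=1+\sum_{i=1}^k\exp(\kappa_i+a\cdot\xi_i)$$
with three properties:

- The zeros of $F_k$ in $\mathcal A_R$ are exactly $\mathcal A_k$.
- The points $1,\exp\xi_1,\dots,\exp\xi_k$ are distinct.
- The equations $F_k=0$ on $\mathcal A_k$ have an invertible Jacobian in the $2k$ variables given by the $\kappa_i$ and the displacements of the $\xi_i$ along $\tau$.

Given $F_{k-1}$, choose $\kappa,\omega$ so that $\exp(\kappa+\omega\,a\cdot\tau)=-F_{k-1}(a)$ at the two points of $\mathcal A_k\setminus\mathcal A_{k-1}$. Add the term
$$\exp\big(\kappa+\omega\,a\cdot\tau+Ku_k(a)\big).$$
As $K\to+\infty$, this term tends to zero on $\mathcal A_{k-1}$ and is unchanged at the two new points. The equations on $\mathcal A_k$ therefore converge locally uniformly to a block triangular system with invertible diagonal Jacobian blocks. For large $K$, they have a nearby solution with invertible Jacobian.

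At each remaining point, the new term tends to $0$ or $\infty$, so $F_k\ne0$ there. Since $u_k$ is nonconstant, $\exp\xi_k$ leaves every compact subset of $(\mathbb C^\times)^d$. This completes the induction.

Let $Y$ consist of the tuples $(\exp\xi_i)_{i=1}^R$ with entries distinct from each other and from $1$, such that $\Gamma(0),\Gamma(\xi_1),\dots,\Gamma(\xi_R)$ are dependent. By the implicit function theorem, the image of $\exp^{-1}(Y)$ in $(\mathbb C^d/\mathbb C\tau)^R$ contains an open set. Lemma 4.2 gives the required sum. ∎

### 4.3. Arbitrary Times

Collinear points obstruct the preceding construction. To handle every configuration, we use a cyclic symmetry of prime order. This idea comes from the theory of $k$-regular maps, in particular [12, Theorem 5.2]. That theorem produces a dependent configuration, whereas Lemma 4.2 requires a large family of them. The following algebraic version, proved in Appendix A, supplies the family.

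**Lemma 4.4.** *Let $p$ be prime and $\zeta=e^{2\pi\mathrm i/p}$. Let $\mathcal O=\mathbb C\{w_1,\dots,w_{p-1},\varepsilon\}$ be the ring of convergent power series, with maximal ideal $\mathfrak m$. Let $g$ act by $gw_l=\zeta^lw_l$ and $g\varepsilon=\zeta\varepsilon$. Suppose that $g$ permutes the rows of a $p\times(2p-2)$ matrix $M$ over $\mathcal O$ cyclically. Then some $g$-invariant prime ideal $P\ne\mathfrak m$ contains all $p\times p$ minors of $M$.*

**Proposition 4.5.** *Let $p$ be prime and $k\ge0$. Every set of at most $2p-2+k$ real times is contained in the zero set of a nonzero exponential sum with at most $p+k$ terms.*

*Proof.* Add times until $m=2p-2+k$. If $d=1$, use $1-e^{2\pi\mathrm it/\tau_1}$. Assume that $d\ge2$.

By Lemma 3.1, there is a $(2p-2)\times m$ matrix $B$ whose kernel is spanned by $\gamma(1),\dots,\gamma(k)$. Let $Y$ consist of the tuples $(\exp\xi_\nu)_{\nu\in\mathbb Z/p}$ satisfying two conditions:

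- The entries are distinct from each other and from $\exp(\tau),\dots,\exp(k\tau)$.
- The $p$ vectors $B\Gamma(\xi_\nu)$ are dependent.

A point of $Y$ with every $\xi_\nu\in\mathbb C\tau$ gives the required sum.

Fix a complement $U$ of $\mathbb C\tau$ in $\mathbb C^d$. For $u=(u_1,\dots,u_p)\in U^p$ with $u_1\ne0$, put
$$\xi_\nu=\sum_{l=1}^{p-1}\zeta^{\nu l}w_l\,\tau+\sum_{l=1}^p(\zeta^\nu\varepsilon)^lu_l.\tag{4.1}$$
Then $g\xi_\nu=\xi_{\nu+1}$. Apply Lemma 4.4 to the matrix with rows $B\Gamma(\xi_\nu)$. The resulting prime defines an invariant irreducible analytic germ $V$ of positive dimension, on which these rows are dependent.

No difference $\xi_\nu-\xi_\mu$ with $\nu\ne\mu$ vanishes identically on $V$. If one did, invariance and primality of $p$ would make all the $\xi_\nu$ equal on $V$. Fourier inversion in (4.1) would give $w_l\tau+\varepsilon^lu_l=0$ for $1\le l<p$. Then $w=0$ and $\varepsilon=0$ on $V$, contradicting its positive dimension.

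Near the origin, each $\exp\xi_\nu$ is close to $1$ and so differs from $\exp(\tau),\dots,\exp(k\tau)$. Thus a dense open subset of $V$, near the origin, gives points of $Y$.

**Case 1: $\varepsilon$ vanishes on $V$ for some $u$.** These points have every $\xi_\nu\in\mathbb C\tau$, and the proof is complete.

**Case 2: $\varepsilon$ is nonconstant on $V$ for every $u$.** Let $\mathcal G\subset U^p$ be the image of $\exp^{-1}(Y)$ modulo $(\mathbb C\tau)^p$. This set is $\sigma$-compact, hence measurable. Define
$$\Psi(u,\varepsilon)=\Big(\sum_{l=1}^p(\zeta^\nu\varepsilon)^lu_l\Big)_{\nu\in\mathbb Z/p}.$$
For each $u$ with $u_1\ne0$, we have $\Psi(u,\varepsilon)\in\mathcal G$ on a nonempty open set of $\varepsilon$. By Fubini's theorem, $\Psi^{-1}(\mathcal G)$ has positive measure.

For each fixed $\varepsilon\ne0$, the map $u\mapsto\Psi(u,\varepsilon)$ is linear and invertible, by the Vandermonde determinant. Fubini's theorem in the other order shows that $\mathcal G$ has positive measure. Lemma 4.2 now applies. ∎

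**Theorem 4.6 (Optimal Sampling Times).** *Let $m_*$ be the least size of a set that is well-posed for rank $r$ over $\mathbb C$. Let $p$ be the largest prime with $p\le R+1$. Then*
$$R+p\le m_*\le2R+1.$$
*In particular, $m_*=2R+1$ when $R+1$ is prime, and $m_*\ge2R-O(R^{0.525})$ in general. For every $R$, a well-posed set of at most $2R$ times must contain a commensurate triple.*

*Proof.* The upper bound is Theorem 3.6. For the lower bound, apply Proposition 4.5 with $k=R+1-p$. Every set of at most $R+p-1$ times has a vanishing sum with at most $R+1$ terms, so it is not well-posed by Lemma 3.5. The asymptotic bound holds because $[x-x^{0.525},x]$ contains a prime for all large $x$ [13]. The last statement follows from Proposition 4.3. ∎

## 5. Examples

### 5.1. A Grid with One Extra Time

The function
$$f(t)=\cos(2\pi t-\pi\sqrt2)-\cos(\pi\sqrt2)$$
vanishes on $\mathbb Z\cup\{\sqrt2\}$. Hence the distinct real rank-three trajectories
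$$x(t)=(\cos2\pi t,\ \sin2\pi t,\ 1),\qquad y(t)=x(t)+(0,0,f(t))$$
agree at all these times. The independence hypothesis in [7] therefore cannot be dropped, however long the grid. By Theorem 3.6, seven random times almost surely determine every rank-three linear trajectory, and six almost surely do not.

### 5.2. Scalar Data

Two scalar exponential sums with at most $N$ terms agree on $S$ exactly when their difference, which has at most $2N$ terms, vanishes there. By Lemmas 3.2 and 3.3, the threshold for determining all such sums at random times is exactly $4N-1$. By Proposition 4.5, no design uses fewer than $4N-O(N^{0.525})$ times. Removing aliasing thus asymptotically doubles the $2N$ samples of Prony's method.

## 6. Discussions

We have answered the uniqueness question of [3] for snapshots of one trajectory at irregular times. The threshold at almost every set of times is $2r+1$ for the linear model and $2r+3$ for the affine model. The affine term behind centering therefore costs two snapshots in the worst case, and one for a generic system.

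The strongest natural statement is that $m_*=2R+1$ for every $R$. We have not proved this when $R+1$ is composite. The first undecided case is $R=3$, where $m_*$ is $6$ or $7$. Primality is used in Section 4.3 because a cyclic group of composite order preserves configurations in which the terms coincide and cancel in smaller groups. The lower bounds of Section 4 also use complex trajectories. Whether designed times can improve on $2R+1$ for real systems with $r\ge3$ remains open.

All our results concern exact data. For any finite $S$, there are arbitrarily large real $\theta$ for which $\gamma(\mathrm i\theta)$ is arbitrarily close to $\gamma(0)$. A theory of stability under noise must therefore restrict the frequencies.

## Appendix A. Counting Modulo a Prime

Here we prove Lemma 4.4. The argument compares a trace with a divisibility condition in $\mathbb Z[\zeta]$, in the manner of Atiyah and Bott's fixed point arguments [14].

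Let $I$ be the ideal of $p\times p$ minors of $M$. Suppose, for a contradiction, that no invariant prime other than $\mathfrak m$ contains $I$.

**A trace.** An *equivariant module* is a finitely generated $\mathcal O$-module $H$ with a compatible action of the cyclic group $\langle g\rangle$. Define
$$\lambda(H)=\sum_q(-1)^q\operatorname{tr}\big(g\mid\operatorname{Tor}^{\mathcal O}_q(H,\mathbb C)\big).$$
The Tor groups are computed by the Koszul complex on $w_1,\dots,w_{p-1},\varepsilon$. This gives four properties:

1. $\lambda$ is additive on short exact sequences.
2. $\lambda(\mathcal O\otimes T)=\operatorname{tr}(g\mid T)$ for a finite-dimensional representation $T$.
3. $\lambda(H)=0$ if $H$ is a direct sum of $p$ submodules permuted cyclically by $g$.
4. If $H=\mathbb C$ and $g$ acts on it by $\zeta^j$, then
$$\lambda(H)=\zeta^j(1-\zeta)\prod_{l=1}^{p-1}(1-\zeta^l)=\zeta^jp(1-\zeta).$$

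**Divisibility.** We claim that every equivariant module $H$ supported on primes containing $I$ satisfies
$$\lambda(H)\in p(1-\zeta)\,\mathbb Z[\zeta].\tag{A.1}$$
Let $P$ be an associated prime of $H\ne0$. If $P=\mathfrak m$, the submodule annihilated by $\mathfrak m$ is nonzero and invariant. It contains an eigenvector of $g$, which spans a submodule as in property 4.

Otherwise $P$ is not invariant, so its $p$ translates are distinct. None contains another, because $g$ has finite order. Choose $h\in H$ with annihilator $P$. The sum of the submodules $\mathcal Og^\nu h$ is direct. Indeed, multiply a relation $\sum_\nu f_\nu g^\nu h=0$ by an element that lies in every translate of $P$ except $g^\mu P$. This shows that $f_\mu\in g^\mu P$, so $f_\mu g^\mu h=0$. By property 3, this direct sum has $\lambda=0$.

In either case, pass to the quotient and repeat. The process ends because $H$ is Noetherian. Additivity proves (A.1).

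**A complex that violates divisibility.** Introduce variables $c_\nu$, $\nu\in\mathbb Z/p$, with $gc_\nu=c_{\nu+1}$. Index the rows of $M$ so that $gM_{\nu j}=M_{\nu+1,j}$. The linear forms
$$\ell_j=\sum_\nu c_\nu M_{\nu j},\qquad j=1,\dots,2p-2,$$
are invariant. Take their Koszul complex over $\mathcal O[c]$, graded by exterior degree plus degree in $c$. Its part of total degree $p-1$ is the equivariant complex
$$K_q=\textstyle\bigwedge^q\mathbb C^{2p-2}\otimes\mathcal O[c]_{p-1-q},\qquad0\le q\le p-1.$$

Localize at a prime not containing $I$. Some maximal minor becomes invertible, so an invertible linear change turns the $\ell_j$ into $c_0,\dots,c_{p-1}$ and $p-2$ zeros. The full Koszul complex then has homology only in total degrees at most $p-2$. Thus $K_\bullet$ becomes exact. Its homology is therefore supported on primes containing $I$, and (A.1) gives
$$\sum_q(-1)^q\lambda(K_q)\in p(1-\zeta)\,\mathbb Z[\zeta].$$

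The only monomials in $c$ fixed by $g$ are the powers of $c_0\cdots c_{p-1}$. Among degrees less than $p$, only degree zero contains one. By property 2,
$$\sum_q(-1)^q\lambda(K_q)=(-1)^{p-1}\binom{2p-2}{p-1}.$$
Since $(1-\zeta)\mathbb Z[\zeta]\cap\mathbb Z=p\mathbb Z$, this binomial coefficient must be divisible by $p^2$. But $p$ divides $(2p-2)!$ exactly once. This contradiction proves Lemma 4.4. ∎
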